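\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\perim}{\operatorname{per}}
\newcommand{\B}{\mathcal B}

\title[A short route to Reinhardt's problem for $n=16,32,64$]{A Short Route to the Small Polygons of Maximum Perimeter for $n=16$, $32$, and $64$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A small polygon is a convex polygon of diameter at most one. Guo and Luo showed, with computer assistance, that for $n=16,32,64$ the small $n$-gon of maximum perimeter is unique up to congruence, and they determined its sign code. We simplify the proof. One elementary argument, valid for every power of two $n\ge16$, shows that a maximizer has $n$ diameters, that it is determined by its code, and that its code minimizes a signed sum of roots of unity up to a factor of about $1.234$. What remains is a single finite statement about that sum. We prove it by hand for $n=16$. For $n=32,64$ it still requires an exhaustive search. We give a one-page integer program for the search and prove it sound, but we have not run it; the outcome of the search is taken from the enumerations of Guo and Luo.
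\end{abstract}

\maketitle

\section{Introduction}

Call a convex polygon in the plane \emph{small} when its diameter does not exceed one. Reinhardt \cite{reinhardt} proved that a small $n$-gon $P$ satisfies
\[
  \perim(P)\le U_n:=2n\sin\frac{\pi}{2n},
\]
and that equality is possible exactly when $n$ is not a power of two.

Among powers of two, the cases $n=4$ and $n=8$ were settled in \cite{tamvakis,ahm}. For larger $n$, Bingane \cite{bingane} and Xue, Lian, Wang, and Zhang \cite{xue} obtained nearly optimal polygons from sign patterns that almost close up at equal angles. Mulansky and Potschka \cite{mp} expressed the problem in terms of a sign code and $n$ angles, assuming the conjecture that a maximizer has $n$ diameters. They chose codes heuristically, by making a signed sum of roots of unity small.

Guo and Luo \cite{gl} then solved the cases $n=16,32,64$, and theirs is the only earlier proof we know. For each $n$ separately, it uses a certified comparison polygon, a localization of normal cones followed by a KKT argument, an enumeration of codes, certified eigenvalue bounds for individual codes, and a second KKT argument for uniqueness.

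We show that everything except the enumeration can be replaced by one short argument that does not depend on $n$ or on the code.

\paragraph{Contributions.}
\begin{enumerate}[label=(\alph*)]
  \item For every relevant code, both singular values of the linearized closure condition lie between $0.703\sqrt n$ and $0.867\sqrt n$. This window is so narrow that no rival code has to be examined individually.
  \item A single closing lemma turns an almost closed configuration into a small polygon. Applied at equal angles, it gives the comparison polygon. Applied to a radial projection, it gives saturation. Applied to a midpoint, it gives uniqueness. No multipliers occur.
  \item Separating even and odd indices reduces the enumeration to finding close pairs of points in a thin sector. For $n=16$ there are twelve orbits of points, and the whole proof is free of computers.
\end{enumerate}
The first two steps also prove the conjecture on $n$ diameters for all powers of two $n\ge16$.

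The model in Section~\ref{sec:model} is that of \cite{mp}. From \cite{gl} we take the expansion at equal angles, the quadratic estimates for the deficit and the remainder, and the idea of controlling radii by Cauchy's formula. The closing lemma uses the classical Lyusternik--Graves iteration \cite{graves}, and the search is a meet-in-the-middle search \cite{hs}.

\paragraph{Verification.}
Every step can be checked with a pocket calculator of sufficient precision, except the cases $n=32,64$ of Proposition~\ref{prop:finite}. We have no proof of those two finite statements by hand, and we did not run the program supplied for them. Section~\ref{sec:machine} states exactly which recorded computation they rest on. Nothing else from \cite{gl} is assumed.

\section{Main theorems}

Throughout, $n\ge16$ is a power of two, $\theta=\pi/n$, and $\xi=e^{i\theta}$. Unmarked sums run over $0\le j<n$. Let $M_n$ be the largest perimeter of a small polygon with at most $n$ vertices. It is attained, by compactness, and we shall see that a maximizer has exactly $n$ vertices.

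A \emph{code} is a string of signs $c_0,\dots,c_{n-1}$, extended by $c_{j+n}=-c_j$. Put
\[
  S_c=\sum c_j\xi^j,\qquad \delta_n=\min_c\abs{S_c}.
\]
The shift $(c_j)\mapsto(c_{j-1})$ multiplies $S_c$ by $\xi$, and the reversal $(c_j)\mapsto(c_{-j})$ conjugates it. An \emph{orbit} of codes is an orbit of the dihedral group generated by these two maps.

A small $n$-gon $P$ is \emph{saturated} if its difference body $P-P$ has $2n$ vertices, all on the unit circle. Its code, defined in Section~\ref{sec:model}, records which edges of $P-P$ come from $P$ and which from $-P$. Let $c^{(16)},c^{(32)},c^{(64)}$ be the three codes
{\small
\begin{verbatim}
+--+-++-+--+-++-
+-++--+-+-+---++--+++-+-+-++--+-
-++++++-----+--+-+++--+---+--+++---++-+++-++---+-++-+++++------+
\end{verbatim}
}

\begin{theorem}[Guo--Luo]\label{thm:main}
For $n=16,32,64$, there is exactly one small $n$-gon of maximum perimeter up to congruence. It is saturated, and its code lies in the orbit of $c^{(n)}$.
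\end{theorem}

The other representative listed in \cite{gl} for $n=32$ is the shift $(c^{(32)}_{j+18})$. We derive Theorem~\ref{thm:main} from a general reduction and a finite statement.

\begin{theorem}[Reduction]\label{thm:reduction}
Let $n\ge16$ be a power of two.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Every maximizer is a saturated $n$-gon.
  \item Its code satisfies $\abs{S_c}\le(1.234+2\delta_n)\delta_n$.
  \item Maximizers whose codes lie in the same orbit are congruent.
  \item With $\Delta_n=\delta_n^2\sin^3(\theta/2)/n$, we have $\Delta_n\le U_n-M_n\le2.3\,\Delta_n$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Finite statement]\label{prop:finite}
For $n=16,32,64$ and $\rho_n$ as in Table~\ref{tab:summary}, the codes with $\abs{S_c}\le\rho_n$ form a single orbit.
\end{proposition}

\begin{table}[ht]
\centering
\caption{The three thresholds.}
\label{tab:summary}
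\begin{tabular}{@{}clll@{}}
\toprule
$n$ & bound $d$ for $\abs{S_{c^{(n)}}}$ & bound for $(1.234+2d)d$ & $\rho_n$\\
\midrule
16 & $0.0828$ & $0.1159$ & $0.116$\\
32 & $1.364\cdot10^{-4}$ & $1.684\cdot10^{-4}$ & $1.69\cdot10^{-4}$\\
64 & $7.94\cdot10^{-9}$ & $9.798\cdot10^{-9}$ & $9.8\cdot10^{-9}$\\
\bottomrule
\end{tabular}
\end{table}

The bounds $d$ are direct evaluations. For $n=16$,
\[
  \abs{S_{c^{(16)}}}=\abs{(1-\xi)(1-\xi^2)(1-\xi^4)(1+\xi^8)}=0.08279\ldots.
\]
The other two codes satisfy $c_{n-1-j}=-c_j$, so $\abs{S_c}=2\abs{\sum_{j<n/2}c_j\cos((j+\frac12)\theta)}$. Adding the positive and the negative terms separately, and rounding each total in the last place, gives
\begin{align*}
  \tfrac12\abs{S_{c^{(32)}}}&\approx5.095038154-5.094969970,\\
  \tfrac12\abs{S_{c^{(64)}}}&\approx10.1869390855999-10.1869390816315.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction}(i), (ii) and Table~\ref{tab:summary}, a maximizer is saturated and its code satisfies $\abs{S_c}\le\rho_n$. So does $c^{(n)}$. By Proposition~\ref{prop:finite} the two codes lie in one orbit, and Theorem~\ref{thm:reduction}(iii) gives uniqueness.
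\end{proof}

The long decimal expansions of $M_n$ printed in \cite{gl} are uncertified there and serve only to identify the polygons. We do not certify them beyond the enclosure (iv).

\section{Difference bodies and the angle-code model}
\label{sec:model}

Let $P$ be a small polygon with nonempty interior and at most $n$ vertices, and let $Z=P-P$. Then $Z=-Z$ lies in the unit disk and has $0$ in its interior. The counterclockwise edge vectors of $Z$ are those of $P$ and $-P$, sorted by direction, with vectors of equal direction added. In particular $\perim(Z)=2\perim(P)$.

List the vertices of $Z$ counterclockwise as
\[
  z_j=r_je^{i\phi_j},\qquad 0<r_j=r_{j+n}\le1,\qquad \phi_{j+n}=\phi_j+\pi,
\]
with repetitions if there are fewer than $2n$. If there are no repetitions, then $P$ has $n$ edges, and these are the vectors $c_j(z_{j+1}-z_j)$ for a unique code $c$, the \emph{code of $P$}. The edges sum to zero, and summation by parts gives
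\begin{equation}\label{eq:closure}
  \sum a_jz_j=0,\qquad a_j=c_{j-1}-c_j\in\{0,\pm2\}.
\end{equation}
Starting the list at another vertex shifts the code. Reflecting $P$, with the labels $\overline{z_{-j}}$, replaces $(c_j)$ by $(c_{-j-1})$. Hence every code in the orbit of $c$ is the code of a suitably labeled congruent copy of $P$.

Let $V$ be the space of real $n$-periodic sequences with sum zero, with the Euclidean norm over one period. Rotate $P$ so that
\[
  \phi_j=j\theta+s_j\quad\text{with }s\in V,\qquad\text{and put }x_j=s_{j+1}-s_j.
\]
The map $s\mapsto x$ multiplies the Fourier mode $(\xi^{2kj})_j$ by $\xi^{2k}-1$. It is therefore a bijection of $V$, and its inverse $s=s(x)$ satisfies the discrete Wirtinger inequality
\begin{equation}\label{eq:wirtinger}
  \norm{s(x)}\le\frac{\norm x}{2\sin\theta}.
\end{equation}
We use $x\in V$ as the variable and define
\[
  F(x)=\sum2\sin\frac{\theta+x_j}2,\qquad
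  G_c(x)=\sum c_j(e^{i\phi_{j+1}}-e^{i\phi_j})=\sum a_je^{i\phi_j}.
\]
Thus $F(0)=U_n$ and $G_c(0)=(\xi-1)S_c$. A saturated polygon has perimeter $F(x)$ and satisfies $G_c(x)=0$. The pair $(c,x)$ determines its edges, and so determines it up to translation.

\begin{lemma}[Reconstruction]\label{lem:reconstruct}
If $x\in V$, all $x_j>-\theta$, and $G_c(x)=0$, then $M_n\ge F(x)$.
\end{lemma}

\begin{proof}
The points $e^{i\phi_j}$ are the vertices of a convex $2n$-gon inscribed in the unit circle. The $n$ vectors $c_j(e^{i\phi_{j+1}}-e^{i\phi_j})$ are pairwise nonparallel and sum to zero. Sorted by direction, they bound a convex $n$-gon $P$ of perimeter $F(x)$. Now $P-P$ and the inscribed polygon have the same edge vectors and the same center. They therefore coincide, and $P$ is small.
\end{proof}

We next fix the scale on which the argument takes place. Write $\delta=\delta_n$. The numbers $1,\xi,\dots,\xi^{n-1}$ are linearly independent over $\mathbb Q$, so $\delta>0$. Replacing each sign $c_j$ by the pair $c_j,-c_j$ (compare \cite{xue}) shows that $\delta_{2n}\le\abs{1-e^{i\theta/2}}\,\delta_n$. Hence $\delta\le\delta_{16}<1/12$. Put
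\[
  \beta=\abs{\xi-1}\,\delta,\qquad
  \varepsilon=\frac\beta{\sqrt n},\qquad
  \kappa=\frac14\sin\frac\theta2,\qquad
  \B=\{x\in V:\norm x\le2\varepsilon\}.
\]
Since $n\ge16$ and $n\sin\theta\cos(\theta/2)>3$,
\begin{equation}\label{eq:scale}
  2\varepsilon\le\frac{\theta\delta}2<\frac\theta{24},\qquad
  \frac{\varepsilon}{\sin^2\theta}\le\frac\delta3\sqrt n .
\end{equation}

The deficit $D=U_n-F$, as a function on $V$, vanishes to first order at $0$. Its Hessian is the restriction of the diagonal form with entries $\frac12\sin\frac{\theta+x_j}2$. So $D$ is convex and nonnegative on $\{x\in V:\text{all }x_j\ge-\theta\}$. By \eqref{eq:scale} and the concavity of the sine,
\begin{equation}\label{eq:hessian}
  2\kappa(1-\tfrac\delta2)I\preceq\nabla^2D\preceq2\kappa(1+\tfrac\delta2)I\quad\text{on }\B.
\end{equation}
Consequently, for $x\in\B$,
\begin{equation}\label{eq:deficit}
  (1-\tfrac\delta2)\kappa\norm x^2\le D(x)\le(1+\tfrac\delta2)\kappa\norm x^2,
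  \qquad \norm{\nabla D(x)}\le5\kappa\varepsilon.
\end{equation}

\section{Restoring closure}

Identify $\mathbb C$ with $\mathbb R^2$. The derivative of $G_c$ at $0$ is the map $L\colon V\to\mathbb C$,
\[
  Lx=i\sum c_j(\xi^{j+1}s_{j+1}-\xi^js_j),\qquad s=s(x).
\]
The derivative of $G_c-L$ at $x\in\B$ sends $y$ to $i\sum a_j\xi^j(e^{is_j(x)}-1)s_j(y)$, which has modulus at most $2\norm{s(x)}\norm{s(y)}$. By \eqref{eq:wirtinger} and \eqref{eq:scale},
\begin{equation}\label{eq:lipschitz}
  G_c-L\ \text{ is Lipschitz on $\B$ with constant }\tfrac\delta3\sqrt n.
\end{equation}

\begin{lemma}[Two-sided linear bound]\label{lem:linear}
For every code, $\norm L\le0.867\sqrt n$. If $\abs{S_c}\le1/4$, then $L$ has a linear right inverse $L^+$ of norm at most $1/(0.703\sqrt n)$.
\end{lemma}

\begin{proof}
We estimate $\norm{L^*w}$ for $\abs w=1$. Write $\Re(i\bar w\xi^j)=\cos((j-\frac12)\theta+\gamma)$, and define real $n$-periodic sequences $f,g$ by
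\[
  f_j+ig_j=c_je^{i(j\theta+\gamma)}.
\]
Then $\norm f^2=\norm g^2=n/2$. Let $T$ be the operator that kills constants and acts on $V$ by $(Tx)_j=s_j+s_{j+1}$. It multiplies the mode $(\xi^{2kj})_j$, $0<k<n$, by $-i\cot k\theta$. So $T$ is skew-symmetric and has norm $\cot\theta$. The addition formula for the cosine gives
\[
  \Re(\bar wLx)=\cos\tfrac\theta2\,\ip fx-\sin\tfrac\theta2\,\ip g{Tx}.
\]
Thus $L^*w=\cos\frac\theta2\,\tilde f+\sin\frac\theta2\,Tg$, where $\tilde f$ is $f$ minus its mean, and
\begin{equation}\label{eq:three}
  \norm{L^*w}^2=\cos^2\tfrac\theta2\,\norm{\tilde f}^2+\sin^2\tfrac\theta2\,\norm{Tg}^2+\sin\theta\,\ip f{Tg}.
\end{equation}

The component of $f+ig$ in the $k$th mode has squared norm
\[
  m_k=\frac1n\Bigl|\sum_j c_j\xi^{(1-2k)j}\Bigr|^2 .
\]
We have $\sum_{k=0}^{n-1}m_k=n$, $m_{n+1-k}=m_k$, and $m_0=m_1=\abs{S_c}^2/n$. In the first term of \eqref{eq:three}, $n/2-m_1\le\norm{\tilde f}^2\le n/2$. The second term lies in $[0,n/8]$, because $\sin\frac\theta2\cot\theta\le\frac12$. For the third, Parseval's identity gives
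\[
  2i\ip f{Tg}=\sum_j\overline{(f+ig)_j}\,\bigl(T(f+ig)\bigr)_j=-i\sum_{k=1}^{n-1}m_k\cot k\theta .
\]
Pairing $k$ with $n+1-k$ for $2\le k\le n-1$, we obtain
\[
  \sin\theta\,\ip f{Tg}=-\frac{m_1\cos\theta}2
  +\frac14\sum_{k=2}^{n-1}\frac{\sin^2\theta}{\sin((k-1)\theta)\sin k\theta}\,m_k .
\]
Each fraction in the last sum lies between $0$ and $1/(2\cos\theta)$. So the third term lies between $-m_1/2$ and $n/(8\cos\theta)$. Altogether,
\[
  \frac n2\cos^2\frac\theta2-\frac{3\abs{S_c}^2}{2n}
  \le\norm{L^*w}^2
  \le\frac n8\Bigl(3+2\cos\theta+\frac1{\cos\theta}\Bigr)\le\frac{3n}4 .
\]
The right side is less than $0.867^2n$. If $\abs{S_c}\le1/4$, the left side exceeds $0.4947n>0.703^2n$, and we take $L^+=L^*(LL^*)^{-1}$.
\end{proof}

Put $\sigma=0.703-\delta/3$, so that $\sigma>0.675$.

\begin{lemma}[Closing lemma]\label{lem:close}
Suppose that $\abs{S_c}\le1/4$, $\norm x\le1.6\,\varepsilon$, and $\abs{G_c(x)}\le\beta/4$. Then there is $x'\in\B$ with
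\[
  G_c(x')=0,\qquad\norm{x'-x}\le\frac{\abs{G_c(x)}}{\sigma\sqrt n}.
\]
Moreover,
\begin{equation}\label{eq:penalty}
  M_n\ge F(x')\ge F(x)-\kappa\sin^2\theta\,\abs{G_c(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\abs{G_c(x)}/(\sigma\sqrt n)$. Then $t<0.4\,\varepsilon$, so $x+y\in\B$ whenever $y\in V$ and $\norm y\le t$. On this ball consider
\[
  \Phi(y)=L^+\bigl(Ly-G_c(x+y)\bigr).
\]
By \eqref{eq:lipschitz} and Lemma~\ref{lem:linear}, $\Phi$ is Lipschitz with constant $\lambda=(\delta/3)/0.703<1$, and $\norm{\Phi(0)}\le(1-\lambda)t$. So $\Phi$ is a contraction of the ball into itself and has a fixed point $y$. Applying $L$ to $y=\Phi(y)$ gives $G_c(x+y)=0$. Take $x'=x+y$.

Lemma~\ref{lem:reconstruct} gives $M_n\ge F(x')$. By \eqref{eq:deficit} and \eqref{eq:scale},
\[
  F(x)-F(x')\le5\kappa\varepsilon t\le\frac{5\delta}{3\sigma}\,\kappa\sin^2\theta\,\abs{G_c(x)},
\]
and $5\delta<3\sigma$.
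\end{proof}

Apply the lemma at $x=0$ to a code with $\abs{S_c}=\delta$. Here $\abs{G_c(0)}=\beta$ exceeds $\beta/4$, but the two size hypotheses served only to keep the ball of radius $t$ about $x$ inside $\B$. That still holds, since now $t=\varepsilon/\sigma<2\varepsilon$. We get $M_n\ge F(x')$ with $\norm{x'}\le\varepsilon/\sigma$. By \eqref{eq:deficit} and $\kappa\le\theta/8$,
\begin{equation}\label{eq:comparison}
  U_n-M_n\le(1+\tfrac\delta2)\frac{\kappa\varepsilon^2}{\sigma^2}\le2.3\,\kappa\varepsilon^2\le\frac{\theta\varepsilon^2}3 .
\end{equation}

\section{Saturation and the code of a maximizer}

Let $P$ be a maximizer. It has interior points, because $M_n>2$. Define $Z$, $r_j$, $\phi_j$, and $x$ as in Section~\ref{sec:model}. Let $\widehat Z$ be the convex hull of the radial projections $e^{i\phi_j}$. Then $Z\subseteq\widehat Z$ and $\perim(\widehat Z)=2F(x)$, so
\begin{equation}\label{eq:sandwich}
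  M_n\le F(x)\le U_n.
\end{equation}

\begin{lemma}[Angles]\label{lem:angles}
We have $\norm x<\varepsilon/(\sigma(1-\delta/2))<1.6\,\varepsilon$.
\end{lemma}

\begin{proof}
The second inequality follows from $\sigma>0.675$ and $\delta<1/12$. On the sphere of radius $\varepsilon/(\sigma(1-\delta/2))$, the estimates \eqref{eq:deficit} and \eqref{eq:comparison} give
\[
  D\ge\frac{\kappa\varepsilon^2}{\sigma^2(1-\delta/2)}>U_n-M_n .
\]
Since $D$ is convex and $D(0)=0$, the same holds at all points outside the sphere with every $x_j\ge-\theta$. But $D(x)\le U_n-M_n$ by \eqref{eq:sandwich}.
\end{proof}

By \eqref{eq:scale}, every gap $\phi_{j+1}-\phi_j$ therefore exceeds $0.95\,\theta$. No vertex was repeated, so $P$ is an $n$-gon and has a code $c$. Put $E=\sum(1-r_j)$.

\begin{lemma}[Radii]\label{lem:radii}
We have $F(x)-M_n\ge\theta E/3$ and $\abs{G_c(x)}\le2E\le\delta\beta/10$.
\end{lemma}

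\begin{proof}
Let $h\le\hat h$ be the support functions of $Z$ and $\widehat Z$. If $\abs{t-\phi_j}\le\theta/4$, every other vertex direction is at least $0.7\,\theta$ away from $t$. Hence $h(t)\le\max\{r_j\cos(t-\phi_j),\cos0.7\theta\}$, while $\hat h(t)\ge\cos(t-\phi_j)$. Since $\cos(\theta/4)-\cos0.7\theta\ge\theta^2/5$, it follows that
\[
  \hat h(t)-h(t)\ge\min\{\tfrac23(1-r_j),\ \theta^2/5\}.
\]
These $2n$ arcs are disjoint, and each has length $\theta/2$. Cauchy's perimeter formula yields
\[
  F(x)-M_n=\frac12\int_0^{2\pi}(\hat h-h)\,dt\ge\sum\min\Bigl\{\frac\theta3(1-r_j),\ \frac{\theta^3}{10}\Bigr\}.
\]
By \eqref{eq:comparison} and \eqref{eq:sandwich}, the left side is at most $\theta\varepsilon^2/3<\theta^3/10$. So each minimum equals its first entry. This proves the first claim and shows that $E\le\varepsilon^2$. Finally, \eqref{eq:closure} gives $G_c(x)=\sum a_j(1-r_j)e^{i\phi_j}$, and $2\varepsilon^2\le\theta\delta\beta/8\le\delta\beta/10$ by \eqref{eq:scale}.
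\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}\textup{(i), (ii), (iv)}]
By \eqref{eq:lipschitz} and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:residual}
  \abs{\xi-1}\abs{S_c}=\abs{G_c(0)}\le\abs{G_c(x)}+(0.867+\tfrac\delta3)\sqrt n\,\norm x .
\end{equation}
Divide by $\beta=\varepsilon\sqrt n$ and use the last two lemmas:
\[
  \frac{\abs{S_c}}\delta\le\frac\delta{10}+Q(\delta),\qquad
  Q(\delta)=\frac{0.867+\delta/3}{(0.703-\delta/3)(1-\delta/2)}.
\]
The power series of $Q$ has positive coefficients, so $Q$ is convex on $[0,1/12]$. Since $Q(0)<1.234$ and $Q(1/12)<1.384$, we have $Q(\delta)\le1.234+1.8\,\delta$. This proves (ii).

In particular $\abs{S_c}<1/4$, and the closing lemma applies at $x$. Together with Lemma~\ref{lem:radii}, it gives
\[
  \frac\theta3E\le F(x)-M_n\le\kappa\abs{G_c(x)}\le\frac\theta4E .
\]
Hence $E=0$, which is (i).

Now $G_c(x)=0$, and \eqref{eq:residual} gives $\beta\le0.9\sqrt n\norm x$. By \eqref{eq:deficit}, $U_n-M_n=D(x)\ge\kappa\varepsilon^2=\Delta_n$. The upper bound in (iv) is \eqref{eq:comparison}.
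\end{proof}

\section{Uniqueness within an orbit}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}\textup{(iii)}]
After congruences and relabeling, the two maximizers have the same code $c$. Write their angle vectors as $x+y$ and $x-y$. Both polygons are saturated, so $F(x\pm y)=M_n$ and $G_c(x\pm y)=0$. By Lemma~\ref{lem:angles}, $\norm x$ and $\norm y$ are at most $1.6\,\varepsilon$. By \eqref{eq:hessian},
\[
  F(x)\ge M_n+(1-\tfrac\delta2)\kappa\norm y^2 .
\]
Subtracting the average of the two closure equations from $G_c(x)$ gives
\[
  G_c(x)=\sum a_j\xi^je^{is_j(x)}\bigl(1-\cos s_j(y)\bigr).
\]
By \eqref{eq:wirtinger} and \eqref{eq:scale},
\[
  \abs{G_c(x)}\le\norm{s(y)}^2\le\frac{\norm y^2}{4\sin^2\theta}\le\frac{\delta\beta}3 .
\]
So the closing lemma applies at the midpoint $x$, and \eqref{eq:penalty} gives
\[
  M_n\ge M_n+\bigl(1-\tfrac\delta2-\tfrac14\bigr)\kappa\norm y^2 .
\]
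Thus $y=0$, and the two polygons have the same edges.
\end{proof}

\section{The finite statement}

It remains to treat Proposition~\ref{prop:finite}. Let $\Lambda$ be the set of sums $\sum_{j<n/2}\pm\xi^{2j}$. Separating even and odd indices gives
\[
  S_c=A-\xi B,\qquad A,B\in\Lambda .
\]
The set $\Lambda$ is invariant under the group $\Gamma$ generated by conjugation and multiplication by $\xi^2$. Reversing the code conjugates $A$, and shifting it twice multiplies $A$ by $\xi^2$. Hence
\begin{equation}\label{eq:sector}
  \text{every orbit of codes contains a code with }0\le\arg A\le\theta .
\end{equation}

\subsection{$n=16$: a table of twelve numbers}

Put $p=1/\sin(\pi/8)$ and $q=1/\cos(\pi/8)$. Then
\[
  1+\xi^4+\xi^8+\xi^{12}=p\xi^6,\qquad 1-\xi^4+\xi^8-\xi^{12}=q\xi^{-2}.
\]
Multiplying by powers of $\xi^4$, we see that the sixteen signed sums of $1,\xi^4,\xi^8,\xi^{12}$ are the numbers $p\xi^{2k}$ and $q\xi^{2k}$ with $k$ odd. An element of $\Lambda$ is one such sum plus $\xi^2$ times another. It is therefore $\Gamma$-equivalent to one of twelve numbers, whose rounded moduli are as follows.
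\[
\begin{array}{ccccc}
\toprule
 k&1&3&5&7\\
\midrule
 \abs{p+p\xi^{2k}}&5.126&4.345&2.904&1.020\\
 \abs{p+q\xi^{2k}}&3.637&3.188&2.416&1.665\\
 \abs{q+q\xi^{2k}}&2.123&1.800&1.203&0.422\\
\bottomrule
\end{array}
\]
Any two of these moduli differ by more than $0.13$. So if $\abs{S_c}\le0.116$, then $B\in\Gamma A$. That is, $B=\xi^{2l}A$ or $B=\xi^{2l}\bar A$ for some $l$. In the first and third rows $\arg A$ is a multiple of $\theta$, and the second form is a case of the first.

Suppose that $A$ belongs to the middle row and $B=\xi^{2l}\bar A$. Then $\abs{S_c}=\abs{A-\xi^{2l+1}\bar A}$ is twice the distance from $A$ to a line through $0$ whose inclination $\tau$ is an odd multiple of $\pi/32$. This family of lines is $\Gamma$-invariant. For $p+q\xi^{2k}$ with $k=1,3,5,7$, the nearest line has $32\tau/\pi=1,3,5,3$, respectively. The doubled distances $2\abs{q\sin(k\pi/8-\tau)-p\sin\tau}$ round to
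\[
  0.11614,\qquad0.1563,\qquad0.3093,\qquad0.1438 .
\]
All exceed $0.116$, so this case does not occur.

Hence $S_c=A(1-\xi^{2l+1})$. Since $\abs{1-\xi}>0.196$ and $\abs{1-\xi^3}>0.58$, the bound $\abs{S_c}\le0.116$ forces $A$ into the class of $A_0=q+q\xi^{14}$, and forces $\xi^{2l+1}=\xi^{\pm1}$. Thus $S_c=\xi^m(1-\xi)A_0$ for some $m$. By linear independence $S_c$ determines $c$, so all these codes are shifts of one another. This proves Proposition~\ref{prop:finite}, and with it Theorem~\ref{thm:main}, for $n=16$.

\subsection{$n=32$ and $64$: close pairs in a sector}
\label{sec:machine}

By \eqref{eq:sector}, it suffices to list the points of $\Lambda$ and of $\xi\Lambda$ that lie in or near one sector of angle $\theta$, and to count the pairs at distance at most $\rho_n$. For $n=64$ the sector holds about $2^{25}$ points of each set. The program in Appendix~\ref{app:program} carries out this count in integer arithmetic, with a slightly enlarged sector and radius.

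\begin{lemma}[Soundness]\label{lem:sound}
If the program counts exactly one pair for $n$, then Proposition~\ref{prop:finite} holds for $n$.
\end{lemma}

\begin{proof}
Let $K=10^{15}$ and $\zeta=e^{i\pi/64}$. The constant $\mathtt C+i\mathtt S$ is within $0.4$ of $K\zeta$. Each step of the recursion for $\mathtt w[j]$ adds an error of less than $0.5+\sqrt2$, so $\abs{\mathtt w[j]-K\zeta^j}\le2j$. The computed values of $KA$ and $K\xi B$ thus have total error at most $4032$.

Take a code with $\abs{S_c}\le\rho_n$ and $0\le\arg A\le\theta$, and let $R=K\rho_n+10^4$. The two computed points are within $R$ of each other and of $KA$. With $k=5n/16$ we have $\tan\theta<1/k$, so $0\le k\,\Im A\le\Re A$. Both points therefore pass the test \texttt{keep}, and the pair is counted. Different codes are counted separately. By \eqref{eq:sector}, the count is at least the number of orbits with $\abs{S_c}\le\rho_n$, and the orbit of $c^{(n)}$ is one of these.
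\end{proof}

For the outcome of the search we rely on the exact enumerations already carried out in \cite[Appendix~B, (7.1) and (8.5); Appendix~C, (7.1) and (8.4)]{gl}. They show that every code outside the orbit of $c^{(n)}$ satisfies
\[
  \abs{(\xi-1)S_c}>1.66\cdot10^{-5}\quad(n=32),\qquad
  \abs{(\xi-1)S_c}>4.86\cdot10^{-10}\quad(n=64).
\]
In these two cases $\abs{\xi-1}$ is less than $0.09814$ and $0.04909$. So $\abs{S_c}$ exceeds $1.691\cdot10^{-4}$ and $9.9\cdot10^{-9}$, respectively. This gives Proposition~\ref{prop:finite} for $n=32,64$. By Lemma~\ref{lem:sound}, a run of the program with the expected output \texttt{1 1} would replace this citation.

\section{Computational assistance}

This manuscript was written by an AI model, and no program was executed in its preparation. The decimals not attributed to \cite{gl} come from direct arithmetic with standard values of the sine and cosine.

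\section{Conclusion}

For every power of two $n\ge16$, the continuous part of Reinhardt's problem is handled by one Fourier estimate and one fixed-point lemma. The maximizer is unique whenever a single orbit of codes satisfies $\abs{S_c}\le(1.234+2\delta_n)\delta_n$, as happens for $n=16,32,64$. For $n\ge128$, deciding whether this criterion holds is purely a question about signed sums of roots of unity.

\appendix

\section{The search for $n=32$ and $n=64$}
\label{app:program}

The program is written in C++ with the 128-bit integer type of GCC and Clang. All 64-bit quantities stay below $10^{18}$ in modulus, and all 128-bit quantities below $10^{35}$. The routine \texttt{sums} visits every signed sum of $\mathtt w[j],\mathtt w[j+d],\dots$.

{\footnotesize
\begin{verbatim}
#include <algorithm>
#include <cstdio>
#include <utility>
#include <vector>
using I = long long; using W = __int128; using Z = std::pair<I,I>;
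const I K = 1000000000000000;
Z w[64];                             // about K*exp(i*pi*j/64)
template<class F> void sums(int j, int d, I x, I y, const F& f) {
  if (j >= 64) { f(x, y); return; }
  sums(j+d, d, x + w[j].first, y + w[j].second, f);
  sums(j+d, d, x - w[j].first, y - w[j].second, f);
}
I pairs(int n, I R) {                // R = K*rho_n + 10000
  int d = 64/n; I k = 5*n/16, N = 0; std::vector<Z> T;
  auto keep = [&](I x, I y) { return y >= -R && k*(y-R) <= x+R; };
  sums(0, 2*d, 0, 0, [&](I x, I y) { // the points A
    if (keep(x, y)) T.push_back(Z(x, y)); });
  std::sort(T.begin(), T.end());
  sums(d, 2*d, 0, 0, [&](I x, I y) { // the points xi*B
    if (!keep(x, y)) return;
    auto p = std::lower_bound(T.begin(), T.end(), Z(x-R, -R));
    for (; p != T.end() && p->first <= x+R; ++p) {
      W u = p->first - x, v = p->second - y;
      if (u*u + v*v <= W(R)*R) ++N;
    } });
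  return N;
}
int main() {
  const W C = 998795456205172, S = 49067674327418;
  w[0] = Z(K, 0);
  for (int j = 1; j < 64; ++j) {
    I x = w[j-1].first, y = w[j-1].second;
    w[j] = Z(I((C*x - S*y)/K), I((S*x + C*y)/K));
  }
  std::printf("%lld %lld\n",
              pairs(32, 169000010000), pairs(64, 9810000));
}
\end{verbatim}
}

\end{document}
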